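\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}[section]

\def\P{\mathbb{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the conductance bound for monotone censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ding and Mossel showed that a monotone set $A\subseteq\{0,1\}^n$ of density $\P(A)$ has conductance at least $\P(A)/(16n)$. Their argument combines a theorem from property testing with the FKG inequality. We give a self-contained proof that uses neither. A few lines of induction show that whenever a monotone set is split into two parts $B$ and $C$, at least $|B||C|/2^{n-1}$ edges join the parts. This gives the conductance bound $\P(A)/n$, in which the constant is optimal.
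\end{abstract}

\section{Introduction}

\subsection{A motivating example}

Color the cells of a rhombus in the hexagonal lattice black or white by fair coin tosses, and let $A$ be the event that a black path joins the left side to the right side. Ding and Mossel \cite{DM} considered sampling from $A$ by recoloring one random cell at a time, refusing any change that destroys the crossing. This walk would be slow if the colorings in $A$ fell into two large classes with few single-cell changes leading from one to the other. Their main theorem rules out such a bottleneck. It uses only that $A$ is not too rare, and that turning a cell black never destroys a crossing. In this note we prove their theorem by a direct count.

\subsection{Conductance of monotone sets in $\{0,1\}^n$}

Write $\P$ for the uniform measure on $\{0,1\}^n$. A set $A\subseteq\{0,1\}^n$ is \emph{monotone} if changing a $0$ to a $1$ in a point of $A$ always gives a point of $A$. For disjoint $B,C\subseteq\{0,1\}^n$, let $e(B,C)$ be the number of edges of the hypercube with one end in $B$ and the other in $C$.

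As in \cite{DM}, regard $A$ as an induced subgraph of the hypercube, padded with loops so that all degrees equal $n$. A set $B\subseteq A$ then has volume $n|B|$, and the \emph{conductance} of $A$ is
\begin{equation}\label{eq-conductance}
\phi(A)=\min_{B\subseteq A:\ 0<|B|\leq |A|/2}\Phi(B)\,,\quad\mbox{where }\ \Phi(B)=\frac{e(B,A\setminus B)}{n|B|}\,.
\end{equation}
(When $|A|\leq 1$ there is no such $B$, and we set $\phi(A)=\infty$.) The following is \cite[Theorem 1.1]{DM}, with the factor $16$ removed from the denominator.

\begin{theorem}\label{thm:main}
Let $n\geq 1$. Every monotone set $A\subseteq\{0,1\}^n$ satisfies
$$\phi(A)\geq\frac{\P(A)}{n}\,.$$
\end{theorem}

The censored chain $M_A$ resamples a uniformly chosen coordinate, and stays where it is if the result lies outside $A$. Thus $M_A=(I+Q)/2$, where $Q$ is simple random walk on the padded graph. For $|A|\geq 2$, Cheeger's inequality \cite[Theorem 13.14]{LPW} says that the second eigenvalue of $Q$ is at most $1-\phi(A)^2/2$, so the nontrivial eigenvalues of $M_A$ lie in $[0,1-\phi(A)^2/4]$. By Cauchy--Schwarz, the total variation distance from the uniform measure on $A$ after $t$ steps is at most $\frac12|A|^{1/2}e^{-t\phi(A)^2/4}$, from any starting point. Asking for this to be at most $1/4$, we recover \cite[Corollary 1.2]{DM} with a smaller constant.

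\begin{cor}\label{cor}
Every nonempty monotone set $A\subseteq\{0,1\}^n$ satisfies
$$\tau_{mix}(M_A)\leq\Big\lceil 2\big(\tfrac{n}{\P(A)}\big)^2\log(4|A|)\Big\rceil\,.$$
\end{cor}

The constant in Theorem~\ref{thm:main} cannot be improved, and for small sets at most a factor of order $\log(2/\P(A))$ can be gained.

\begin{example}\label{ex}
If $A=\{0,1\}^n$ and $B=\{x:x_n=0\}$, then $\Phi(B)=1/n=\P(A)/n$. Next, following \cite[Example 1.3]{DM}, let $2\leq 2m\leq n$ and let $A=S\cup T$, where $S$ consists of the points whose first $m$ coordinates are $1$, and $T$ of those whose next $m$ coordinates are $1$. Then $2^{-m}\leq\P(A)\leq 2^{1-m}$. The set $B=S\setminus T$ has $2^{n-2m}(2^m-1)\leq|A|/2$ points and sends $m2^{n-2m}$ edges to $T$, so
$$\phi(A)\leq\frac{m}{n(2^m-1)}\leq\frac{2\,\P(A)}{n}\log_2\frac{2}{\P(A)}\,.$$
\end{example}

The ratio in \eqref{eq-conductance} is awkward for induction on $n$: a part that is the smaller one overall need not be the smaller one in each half of the cube, and the two halves of $A$ have different densities. Both difficulties disappear if we bound the \emph{product} of the sizes of the two parts.

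\begin{theorem}\label{thm:product}
If $B,C\subseteq\{0,1\}^n$ are disjoint and $B\cup C$ is monotone, then
$$|B|\,|C|\leq 2^{n-1}e(B,C)\,.$$
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

We first prove Theorem~\ref{thm:product}, by induction on $n$. For $n=0$ one of the two sets is empty, and both sides vanish. Let $n\geq 1$. For $j\in\{0,1\}$ put $B_j=\{z\in\{0,1\}^{n-1}:(z,j)\in B\}$ and $b_j=|B_j|$, and define $C_j$ and $c_j$ likewise. The sets $B_j$ and $C_j$ are disjoint and have monotone union, so $b_jc_j\leq 2^{n-2}e(B_j,C_j)$ by induction.

Let $v$ be the number of edges between $B$ and $C$ in the direction of the last coordinate. We claim that
\begin{equation}\label{eq-cross}
(b_0-b_1)(c_1-c_0)\leq 2^{n-1}v\,.
\end{equation}
We may assume that the left side is positive and, exchanging $B$ and $C$ if necessary, that both of its factors are positive. If $z\in B_0\setminus B_1$, then $(z,0)\in B$ and monotonicity forces $(z,1)\in C$. Hence $b_0-b_1\leq|B_0\setminus B_1|\leq v$. Since also $c_1-c_0\leq 2^{n-1}$, the claim follows. Therefore
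\begin{align*}
|B|\,|C|=(b_0+b_1)(c_0+c_1)&=2b_0c_0+2b_1c_1+(b_0-b_1)(c_1-c_0)\\
&\leq 2^{n-1}\big(e(B_0,C_0)+e(B_1,C_1)+v\big)=2^{n-1}e(B,C)\,,
\end{align*}
which proves Theorem~\ref{thm:product}.

Now let $A$ be monotone, let $B\subseteq A$ with $0<|B|\leq|A|/2$, and put $C=A\setminus B$. Then $|C|\geq|A|/2$, so
$$\Phi(B)=\frac{e(B,C)}{n|B|}\geq\frac{|C|}{n2^{n-1}}\geq\frac{\P(A)}{n}\,.$$
This proves Theorem~\ref{thm:main}.\qed

\subsection{Discussion and an open problem}

Equality holds in Theorem~\ref{thm:product} whenever $C=\{x:x_n=1\}$ and $B=D\times\{0\}$ with $D\subseteq\{0,1\}^{n-1}$ monotone, since then $e(B,C)=|B|$. In all these cases $\P(B\cup C)\geq 1/2$. For small sets, we do not know whether the logarithm in Example~\ref{ex} is always present.

\begin{question}
Is there an absolute constant $c>0$ such that $\phi(A)\geq \frac{c}{n}\,\P(A)\log\frac{2}{\P(A)}$ for all $n\geq 1$ and all nonempty monotone $A\subseteq\{0,1\}^n$?
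\end{question}

We close with the relation to earlier work. The proof in \cite{DM} uses the FKG inequality \cite{FKG} to show that $B$ and $C$ cannot both be close to monotone sets. It then applies the monotonicity testing theorem of \cite{GGLRS} to find many upward edges leaving one of them. We keep one observation from that proof: an upward edge that leaves one part must enter the other. The splitting along a coordinate, and the identity for $(b_0+b_1)(c_0+c_1)$, come from the classical inductive proof of the Harris--Kleitman inequality \cite{Harris,Kleitman}. There both sets are monotone, and the cross term $(b_0-b_1)(c_1-c_0)$ is discarded because it is nonpositive. Here it may be positive, and \eqref{eq-cross} pays for it with the edges in the last direction. This one step replaces both of the tools used in \cite{DM}.

Later papers concentrated on the spectral gap and the mixing time. Cohen \cite{Cohen} used canonical paths to bound the gap of $M_A$ below by a constant times $\P(A)/n^2$; we know her argument only through the accounts in \cite{FFP,Chen}. Fei and Ferreira Pinto Jr.\ \cite{FFP} improved the bound to $(1-\sqrt{1-\P(A)})/n$, by means of a directed heat flow and an approximate FKG inequality. Applied to the indicator of $B$, their result gives Theorem~\ref{thm:product} with an extra factor $1+\sqrt{1-\P(A)}$ on the right, where $A=B\cup C$. So that inequality was already known up to a factor of $2$, and what we add is the short proof and the exact constant.

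The argument closest to ours is that of Chang, Sun and Yu \cite{CSY}, who obtained the bound of \cite{FFP}, up to a factor of $2$, by the same splitting along the last coordinate. They work with real functions and a constant that depends on the density. Their inductive step accordingly needs a variance decomposition, a convexity reduction and a five-point inequality, where ours needs only \eqref{eq-cross}. In return, \cite{FFP,CSY} get the stronger spectral statement, which we do not reprove. Finally, Chen \cite{Chen}, with an appendix by Peres, built on \cite{FFP} to show that $\tau_{mix}(M_A)=O(n\log n)$ when $\P(A)$ is bounded below. This answers a question from \cite{DM} and is much stronger than Corollary~\ref{cor}.

\end{document}
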